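\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Quantum Entanglement of Circular Strings as a Measure of Averaged Null Energy Violation in Topologically Charged Wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Numerical work by Li, Li and Ji indicates that the entanglement between the fluctuation modes of a circular string distinguishes a monopole wormhole from a global monopole and depends on the deficit angle. We determine this entanglement analytically at high energy, summed over all modes. For every smooth static, spherically symmetric wormhole with asymptotically flat or conical ends, one throat crossing at energy $E$ generates a min-entropy asymptotic to $\frac{\pi}{2}E\,\mathcal I$, where $\mathcal I=-\int R_{\mu\nu}\ell^\mu\ell^\nu dx$ is the violation of the averaged null energy condition along a radial light ray. For the monopole wormhole with throat radius $r_0$ and deficit factor $\alpha_0$, this equals $\pi^2\alpha_0E/2r_0$. If $\alpha_0$ is irrational, the same expression gives the long-time growth of the von Neumann entropy per crossing. If $\alpha_0$ is rational, the coefficient depends on its numerator, and it vanishes exactly when $1/\alpha_0$ is an integer. In the Ellis--Bronnikov wormhole the entropy of a high-energy string stays bounded over arbitrarily many crossings. In the global monopole, with analytic continuation through the collapse, it is at most two bits after any number of cycles.}

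\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Entanglement has become a standard way to describe spacetime geometry, most precisely in holography \cite{RT}, and wormholes occupy a special place in this description \cite{MS}. In general relativity a traversable wormhole must violate the averaged null energy condition (ANEC) \cite{MTY,FSW}. In anti-de Sitter space the required negative energy can be obtained by coupling two entangled boundaries \cite{GJW}. Without a holographic dictionary, it is less clear which geometric quantities an entanglement entropy can measure.

Probe strings offer a concrete setting for this question. Their normal fluctuations obey covariant linear equations \cite{GV,LF}, and a time-dependent tidal field drives them into two-mode squeezed states of the kind familiar from cosmology \cite{GS}. Tidal excitation has been studied for strings in plane waves \cite{HS} and in microstate geometries \cite{MW}. Perturbations of stationary strings in the Ellis wormhole were analyzed in Ref.~\cite{Kar}.

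Li, Li and Ji \cite{LLJ} applied these ideas to a circular string in the global monopole and monopole wormhole backgrounds of Ref.~\cite{Nasc}. They integrated individual modes numerically over one cycle. In the wormhole, the entanglement between the modes $n$ and $-n$ increased with the deficit factor $\alpha_0$, and the two polarizations contributed comparable amounts. In the monopole it hardly depended on $\alpha_0$. A subsequent numerical study \cite{LLJ2} found transient growth of out-of-time-ordered correlators during the first throat passage, generally weakened by the deficit. These works leave open which geometric quantity the entanglement measures, how large it is in total, and whether it accumulates over many crossings.

The present work answers these questions at high energy. For a general static, spherically symmetric wormhole, we show that the min-entropy $S_{\min}$ generated in one crossing obeys
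\begin{equation}
S_{\min}=\frac{\pi}{2}\,E\,\mathcal I+o(E),\qquad \mathcal I=-\int R_{\mu\nu}\ell^\mu\ell^\nu\,dx ,
\end{equation}
where the integral runs along a complete radial light ray. For a reflection-symmetric wormhole with irrational deficit factor, the long-time growth of the von Neumann entropy per crossing obeys the same law. For the Ellis--Bronnikov wormhole, which has no deficit, the entropy instead stays bounded. Thus the deficit reduces the entanglement of the first crossing, in line with Ref.~\cite{LLJ}, but in this family it is necessary for sustained growth at high energy.

Several of our tools are borrowed. The mode sum is evaluated with the first Zakharov--Faddeev trace identity \cite{ZF}. Such identities were recently applied to cosmological graviton production and vacuum persistence by Ageeva and Stepanov \cite{AS}. Treating a resonance as a sequence of scatterings is familiar from preheating \cite{KLS}, the phase averages are due to Herman \cite{Herman} and Avila and Bochi \cite{AB}, and the link between entropy growth and Lyapunov exponents is developed in Ref.~\cite{BHY}. What we add is the reduction of both string polarizations to one scattering problem, with bounds uniform in the winding number, the resulting laws, and the stability analysis of the Ellis--Bronnikov case.

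The paper is organized as follows. Sec.~\ref{sec:bg} specifies the backgrounds, and Sec.~\ref{sec:pert} derives the fluctuation equations. Sec.~\ref{sec:squeeze} defines the entropies and bounds the squeezing amplitudes. Sec.~\ref{sec:one} treats a single crossing and Sec.~\ref{sec:many} treats repeated crossings. Sec.~\ref{sec:con} discusses the results and their range of validity.

\section{Topologically charged wormholes and the averaged null energy}\label{sec:bg}

We consider metrics of the form
\begin{equation}\label{metric}
ds^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+r(x)^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right),\qquad x\in\mathbb R,
\end{equation}
with $f$ and $r$ smooth and positive. A prime denotes $d/dx$. As $x\to\pm\infty$ we require
\begin{equation}\label{asym}
r'=\pm c_\pm+O(|x|^{-1}),\qquad f=f_\pm+O(|x|^{-1}),\qquad c_\pm,f_\pm>0,
\end{equation}
where the remainders may be differentiated three times, each derivative gaining a factor $|x|^{-1}$. The deficit factors of the two ends are $\alpha_\pm=c_\pm\sqrt{f_\pm}$. No field equation is imposed. The class contains the massless and massive Ellis--Bronnikov wormholes \cite{Ellis,Bron} and the traversable black bounces \cite{SV}.

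The radial null vector $\ell=f^{-1}\partial_t+\partial_x$ has unit Killing energy and affine parameter $x$. The Raychaudhuri equation gives $R_{\mu\nu}\ell^\mu\ell^\nu=-2r''/r$. Let $q=r'/r$, so that $r''/r=q'+q^2$ and $q(\pm\infty)=0$. Then
\begin{equation}\label{anec}
\mathcal I\equiv-\int_{-\infty}^{\infty}R_{\mu\nu}\ell^\mu\ell^\nu\,dx=2\int_{-\infty}^{\infty}\frac{r''}{r}\,dx=2\int_{-\infty}^{\infty}q^2\,dx>0 .
\end{equation}
In general relativity $\mathcal I=-8\pi G\int T_{\mu\nu}\ell^\mu\ell^\nu dx$. In modified gravity, including the Born--Infeld theory of Ref.~\cite{Nasc}, we mean by ANEC violation the geometric quantity \eqref{anec}.

The monopole wormhole of Refs.~\cite{Nasc,LLJ} is the case
\begin{equation}\label{mwh}
f=1,\qquad r^2=r_0^2+\alpha_0^2x^2,\qquad \mathcal I=\frac{\pi\alpha_0}{r_0},
\end{equation}
where $\alpha_0^2=1-\kappa^2\eta^2\in(0,1]$, $\kappa^2=8\pi G$, and $\eta$ is the symmetry-breaking scale. Setting $\alpha_0=1$ gives the Ellis--Bronnikov wormhole. Setting $r_0=0$ gives the global monopole used in Ref.~\cite{LLJ}, which is singular and is treated separately in Sec.~\ref{sec:gm}.

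\section{Quadratic perturbations of the circular string}\label{sec:pert}

In conformal gauge, a circular string with $\theta=\pi/2$ and $\phi=\sigma$ moves according to
\begin{equation}
\dot t=E/f,\qquad \dot x^2=E^2-fr^2 ,
\end{equation}
where a dot denotes $d/d\tau$. The constant $E$ is the energy in units of $1/\alpha'$, and is written $\kappa^2E$ in Ref.~\cite{LLJ}. We fix a unit of length and take $E$ large. The symbols $c$ and $C$ denote positive constants that depend only on the metric and may change from line to line.

The function $\varrho=\sqrt f\,r$ satisfies $\varrho'\to\pm\alpha_\pm$. The motion therefore has two simple turning points $x_-<0<x_+$, with $cE\le|x_\pm|\le CE$. A \emph{crossing} is the motion from $x_-$ at time $\tau_-$ to $x_+$ at time $\tau_+$, and we put $x(0)=0$. Any fixed interval of $x$ is traversed in a time $O(1/E)$. Outside a large interval we may integrate in $\varrho$, with $|\varrho'|$ as close to $\alpha_\pm$ as we wish. Since $\int_0^E d\varrho/\sqrt{E^2-\varrho^2}=\pi/2$,
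\begin{equation}\label{T}
\tau_\pm\to\pm\frac{\pi}{2\alpha_\pm}\qquad (E\to\infty).
\end{equation}
We write $T=\tau_+-\tau_-$. For the monopole wormhole, $x(\tau)$ is harmonic and $T=\pi/\alpha_0$ exactly. Moreover, $\dot x\geq E/2$ while $|x|\le cE$, and the whole crossing takes a bounded time. Hence
\begin{equation}\label{orbit}
c\,(1+E|\tau|)\le 1+|x(\tau)|\le CE\qquad(\tau_-\le\tau\le\tau_+).
\end{equation}

The unit normals to the world sheet are $e_\theta=r^{-1}\partial_\theta$ and $\nu=r^{-1}(\dot xf^{-1}\partial_t+E\partial_x)$. The two polarizations decouple, and the covariant fluctuation equation \cite{LF} for the mode $e^{in\sigma}$ is
\begin{equation}\label{mode}
\ddot\Phi+\left(n^2-V(\tau)\right)\Phi=0 .
\end{equation}
For a normal $e$, the potential is $V=r^2[\mathcal K(U,e)+\mathcal K(\partial_\phi,e)]+2\Omega^2/r^2$. Here $U=\dot t\,\partial_t+\dot x\,\partial_x$, $\mathcal K$ is the sectional curvature, and $\Omega=\Omega_{\tau\tau}=\Omega_{\sigma\sigma}$ is the extrinsic curvature, equal to $-Er'$ for $\nu$ and to zero for $e_\theta$. The $(t,x)$ plane has $\mathcal K=-f''/2$ and the $(\theta,\phi)$ plane has $\mathcal K=(1-fr'^2)/r^2$. A plane spanned by an angular direction and a vector $w$ in the $(t,x)$ plane has
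\begin{equation}
\mathcal K=-\frac{r''(w^x)^2}{r\,g(w,w)}-\frac{f'r'}{2r}.
\end{equation}
Using $g(U,U)=-r^2$, we obtain $V=E^2W(x)+v(x)$, where
\begin{align}
W_\theta&=q^2+q', & v_\theta&=1-frr''-fr'^2-\tfrac12f'rr',\label{Wth}\\
W_r&=q^2-q', & v_r&=-\tfrac12f'rr'-\tfrac12f''r^2 .\label{Wr}
\end{align}
For the background \eqref{mwh} these expressions reproduce the potentials of Ref.~\cite{LLJ},
\begin{equation}\label{Vmwh}
V_\theta=1-\alpha_0^2+\frac{\alpha_0^2r_0^2E^2}{r^4},\qquad V_r=\frac{\alpha_0^2E^2(2r^2-3r_0^2)}{r^4}.
\end{equation}

The leading parts $W_\theta$ and $W_r$ are Darboux partners. There is also an exact factorization at finite energy. Substituting $\ddot x=-\frac12(fr^2)'$, one finds
\begin{equation}\label{fact}
V=\dot p+p^2+m^2,\qquad p_\theta=-p_r=\frac{\dot r}{r},
\end{equation}
with
\begin{equation}\label{mass}
m_\theta^2=1,\qquad m_r^2=fr'^2-frr''-f'rr'-\tfrac12f''r^2 .
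\end{equation}
By \eqref{asym}, the functions $v$ and $m^2$ are bounded, $q=O(|x|^{-1})$, $W=O(x^{-2})$, and $v'$ and $W'$ are integrable. Together with \eqref{orbit}, this gives for both polarizations
\begin{equation}\label{est}
|V|\le\frac{CE^2}{(1+E|\tau|)^2},\qquad |p|\le\frac{CE}{1+E|\tau|},\qquad \int_{\tau_-}^{\tau_+}|\dot V|\,d\tau\le CE^2 .
\end{equation}
In particular $|V(\tau_\pm)|\le C$. Note also that $p(\tau_\pm)=0$.

\section{Two-mode quantum states and bounds on the squeezing}\label{sec:squeeze}

For a real solution of \eqref{mode}, the variable $\zeta=(\sqrt n\,\Phi+i\dot\Phi/\sqrt n)/\sqrt2$ obeys
\begin{equation}\label{zeta}
\dot\zeta=-in\zeta+\frac{iV}{2n}(\zeta+\bar\zeta).
\end{equation}
One crossing acts on $(\zeta,\bar\zeta)$ by the matrix
\begin{equation}
M_n=\begin{pmatrix}A_n&B_n\\ \bar B_n&\bar A_n\end{pmatrix},\qquad |A_n|=\cosh\gamma_n,\quad |B_n|=\sinh\gamma_n,\quad \|M_n\|=e^{\gamma_n}.
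\end{equation}
In the quantum theory this is the Bogoliubov transformation $\hat a_n\to A_n\hat a_n+B_n\hat a_{-n}^\dagger$. We start in the vacuum of these operators at a turning point. The pair $(n,-n)$ then evolves into a two-mode squeezed state with Schmidt probabilities $\tanh^{2l}\gamma_n/\cosh^2\gamma_n$, $l=0,1,\dots$. Its von Neumann entropy and min-entropy, in nats, are
\begin{equation}
s(\gamma)=\cosh^2\!\gamma\,\ln\cosh^2\!\gamma-\sinh^2\!\gamma\,\ln\sinh^2\!\gamma,\qquad s_{\min}(\gamma)=2\ln\cosh\gamma .
\end{equation}
The min-entropy is minus the logarithm of the largest Schmidt probability, which is the probability that the pair remains unexcited. The inequality $\ln\coth\gamma\le1/\sinh2\gamma$ gives $ds/d\gamma=2\sinh2\gamma\,\ln\coth\gamma\le2$. Hence
\begin{equation}\label{sbound}
2\gamma-2\ln2\le s_{\min}(\gamma)\le s(\gamma)\le2\gamma .
\end{equation}
We denote by $S(j)$ and $S_{\min}(j)$ the totals after $j$ crossings, summed over both polarizations and, as in Ref.~\cite{LLJ}, over $n\ge2$.

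Ref.~\cite{LLJ} defines particles with the same reference frequency $\pi$ for every $n$. With that choice the squeezing does not in general decay as $n\to\infty$, so the modes cannot be summed. We use the frequency $n$ for this reason. The long-time growth rate of each mode is the same in both conventions.

To sum the modes we need a bound that is uniform in $n$ and $E$. First let $n\ge KE$, with the constant $K$ so large that $|V|\le n^2/2$. Put $\omega=\sqrt{n^2-V}$ and define $\zeta_\omega$ like $\zeta$, with $\omega$ in place of $n$. Then
\begin{equation}
\dot\zeta_\omega=-i\omega\zeta_\omega+\frac{\dot\omega}{2\omega}\,\bar\zeta_\omega,\qquad \int\frac{|\dot\omega|}{2\omega}\,d\tau=\int\frac{|\dot V|}{4\omega^2}\,d\tau\le\frac{CE^2}{n^2}.
\end{equation}
At the turning points, the change from $\zeta$ to $\zeta_\omega$ differs from the identity by $O(n^{-2})$. Gronwall's inequality therefore yields
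\begin{equation}\label{uv}
A_n=e^{-i\int\omega\,d\tau}+O(E^2/n^2),\qquad B_n=O(E^2/n^2).
\end{equation}

Now let $1\le n\le KE$. On the part of the crossing with $|\tau|\ge1/n$, Eqs.~\eqref{est} and \eqref{zeta} show that $\ln|\zeta|$ changes by at most $\int|V|\,d\tau/n\le C$. On the part with $|\tau|\le1/n$, set $\Pi=\dot\Phi-p\Phi$. By \eqref{fact},
\begin{equation}\label{first}
\dot\Phi=p\Phi+\Pi,\qquad \dot\Pi=(m^2-n^2)\Phi-p\Pi .
\end{equation}
The logarithm of the length of $(\sqrt n\,\Phi,\Pi/\sqrt n)$ thus changes by at most
\begin{equation}
\int\left(|p|+\frac{|m^2|}{n}\right)d\tau\le C+C\ln(1+E/n).
\end{equation}
Passing between $\dot\Phi$ and $\Pi$ is a shear of size $|p|/n$. This is bounded at $|\tau|=1/n$, and it vanishes at a turning point if that is reached first. Combining the two ranges of $n$, we arrive at
\begin{equation}\label{dom}
\gamma_n\le C\ln\left(1+\frac{E^2}{n^2}\right)\qquad\text{for all }n\ge1 .
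\end{equation}
The function $\ln(1+k^{-2})$ is decreasing and integrable on $(0,\infty)$. The total entropies are therefore finite, and the modes with $n\ll E$ or $n\gg E$ contribute only a small multiple of $E$.

\section{Entanglement generated by a single throat crossing}\label{sec:one}

It remains to treat the modes with $k=n/E$ of order one. Put $u=E\tau$ and $\chi=e^{in\tau}\zeta$. Eq.~\eqref{zeta} becomes
\begin{equation}\label{chi}
\frac{d\chi}{du}=\frac{iW_E(u)}{2k}\left(\chi+e^{2iku}\bar\chi\right),
\end{equation}
where $W_E(u)=E^{-2}V(u/E)$ during the crossing and $W_E=0$ outside it. Since $dx/du=\sqrt{1-fr^2/E^2}$, we have $x(u/E)\to u$ for each fixed $u$, and so $W_E(u)\to W(u)$. By \eqref{est}, $|W_E|\le C(1+|u|)^{-2}$. Hence $W_E\to W$ in $L^1(\mathbb R)$.

Let $\Sigma(k)$ be the propagator of \eqref{chi} from $u=-\infty$ to $u=+\infty$, with $W$ in place of $W_E$. It is continuous for $k>0$. By Gronwall's inequality, the true propagator converges to it uniformly on compact subsets of $k>0$. With $D(\varphi)=\mathrm{diag}(e^{-i\varphi},e^{i\varphi})$, this reads
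\begin{equation}\label{limit}
M_n=D(n\tau_+)\left[\Sigma(n/E)+o(1)\right]D(-n\tau_-),\qquad \Sigma=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}.
\end{equation}
Here $1/a(k)$ is the transmission amplitude of the operator $-\partial_u^2+W$. Indeed, the solution that behaves as $e^{-iku}$ at $-\infty$ behaves as $ae^{-iku}+\bar be^{iku}$ at $+\infty$.

The two polarizations have the same $a(k)$. By \eqref{Wth} and \eqref{Wr}, the operator $\partial_u-q$ maps solutions for $W_\theta$ to solutions for $W_r$. Since $q(\pm\infty)=0$, it multiplies $e^{\mp iku}$ by $\mp ik$ at both ends. Therefore
\begin{equation}\label{equal}
a_r(k)=a_\theta(k)\equiv a(k),\qquad b_r(k)=-b_\theta(k).
\end{equation}
The two entanglement spectra thus coincide in the limit $E\to\infty$ at fixed $n/E$.

We next use the following standard result \cite{ZF,DT}. Suppose that $W$ is real, that $\int(1+|u|)|W|\,du<\infty$, and that $-\partial_u^2+W$ has no bound states. Then $a$ extends analytically to the upper half plane, and for $y>0$
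\begin{equation}
\ln a(iy)=\frac{2y}{\pi}\int_0^\infty\frac{\ln|a(k)|}{k^2+y^2}\,dk,\qquad \lim_{y\to\infty}2y\ln a(iy)=\int W\,du .
\end{equation}
The potential $W_\theta=r''/r=O(|u|^{-3})$ satisfies these hypotheses, because $-\partial_u^2+W_\theta=(\partial_u-q)^\dagger(\partial_u-q)\ge0$. Since $|a|\ge1$, monotone convergence and \eqref{anec} give the trace identity
\begin{equation}\label{trace}
\int_0^\infty\ln|a(k)|\,dk=\frac\pi4\int W_\theta\,du=\frac{\pi}{8}\,\mathcal I .
\end{equation}

Finally, write $E^{-1}\sum_{n\ge2}s(\gamma_n)=\int_{1/E}^\infty s(\gamma_{\lceil kE\rceil})\,dk$, and likewise for $s_{\min}$. The integrand converges pointwise by \eqref{limit}. It is dominated by $C\ln(1+k^{-2})$ by \eqref{sbound} and \eqref{dom}. The two polarizations together give $S_{\min}(1)/E\to4\int_0^\infty\ln|a|\,dk$. For every wormhole in the class \eqref{metric}--\eqref{asym} we conclude that
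\begin{equation}\label{main1}
\boxed{\ \lim_{E\to\infty}\frac{S_{\min}(1)}{E}=\frac\pi2\,\mathcal I,\qquad
\lim_{E\to\infty}\frac{S(1)}{E}=2\int_0^\infty s\big(\arccosh|a(k)|\big)\,dk\ \ge\ \frac\pi2\,\mathcal I .\ }
\end{equation}
Replacing the reference frequencies by positive numbers $n+O(1/n)$, uniformly in $E$, preserves \eqref{dom} and \eqref{limit}. It therefore leaves \eqref{main1} unchanged.

For the monopole wormhole, rescaling $u$ gives $a(k)=a_*(kr_0/\alpha_0)$, where $a_*$ belongs to the fixed potential $(1+u^2)^{-2}$. This potential also governs the straight string of Ref.~\cite{Kar}. Thus
\begin{equation}\label{mwh1}
S_{\min}(1)\sim\frac{\pi^2}{2}\,\frac{\alpha_0E}{r_0},\qquad S(1)\sim c_*\,\frac{\alpha_0E}{r_0},
\end{equation}
where $c_*=2\int_0^\infty s(\arccosh|a_*|)\,dk\ge\pi^2/2$ is a pure number. Eqs.~\eqref{equal} and \eqref{mwh1} are precise high-energy forms of the two wormhole trends observed in Ref.~\cite{LLJ}.

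\section{Repeated crossings and the role of the deficit angle}\label{sec:many}

From now on $f$ and $r$ are even, and we write $\alpha_\pm=\alpha_0$. The potentials then have period $T$, and $j$ crossings are described by $M_n^j$. By Gelfand's formula, $j^{-1}\ln\|M_n^j\|$ tends to the logarithm of the spectral radius. Since $\mathrm{tr}\,M_n=2\,\mathrm{Re}\,A_n$, this Floquet exponent is
\begin{equation}
\lambda_n=\Lambda(A_n),\qquad \Lambda(A)=\arccosh\max\left(1,|\mathrm{Re}\,A|\right).
\end{equation}
We have $\ln\|M_n^j\|\le j\gamma_n$, and $\gamma_n$ is summable. Eq.~\eqref{sbound} and dominated convergence then give the entropy growth per crossing,
\begin{equation}\label{h}
h\equiv\lim_{j\to\infty}\frac{S(j)}{j}=2\sum_{n\ge2}\left(\lambda_n^{(r)}+\lambda_n^{(\theta)}\right).
\end{equation}
The exponents $\lambda_n$ do not depend on the reference frequencies.

\subsection{Irrational deficit factor}\label{sec:irr}

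By \eqref{limit}, $M_n$ is conjugate, by a diagonal unitary matrix, to $D(nT)\Sigma(n/E)+o(1)$. The quantities to be summed are therefore of the form $G(n/E,nT)+o(1)$, where $G(k,\varphi)$ is continuous and $\pi$-periodic in $\varphi$. For the Floquet exponent, $G=\Lambda(e^{-i\varphi}a(k))$.

Let $\alpha_0$ be irrational, and restrict to $k_1\le n/E\le k_2$ with $0<k_1<k_2$. Divide this range into blocks $n=n_0+l$ with $0\le l<L$. Since $T\to\pi/\alpha_0$ by \eqref{T}, at fixed $L$ we have
\begin{equation}
G(n/E,nT)=G(n_0/E,\ n_0T+l\pi/\alpha_0)+o(1),
\end{equation}
uniformly over the blocks. As $L\to\infty$, the average over $l$ tends to the mean of $G$ in $\varphi$, uniformly in $k$ and in the initial phase. This is Weyl's equidistribution theorem. It is immediate for trigonometric polynomials in $e^{2i\varphi}$, and it follows for $G$ by uniform approximation. Letting first $E$ and then $L$ tend to infinity, we obtain
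\begin{equation}\label{weyl}
\frac1E\sum_{k_1E\le n\le k_2E}G(n/E,nT)\ \to\ \int_{k_1}^{k_2}dk\int_0^\pi\frac{d\varphi}{\pi}\,G(k,\varphi).
\end{equation}
The bound \eqref{dom} allows us to send $k_1\to0$ and $k_2\to\infty$.

We need two phase averages, both special cases of the Herman--Avila--Bochi formulas \cite{Herman,AB}. The first is
\begin{equation}\label{avg}
\int_0^\pi\frac{d\varphi}{\pi}\,\Lambda(e^{-i\varphi}a)=\ln|a| .
\end{equation}
Both sides vanish at $|a|=1$. The derivative of the left side with respect to $|a|$ is
\begin{equation}
\frac2\pi\int_0^{\arccos(1/|a|)}\frac{\cos\varphi\,d\varphi}{\sqrt{|a|^2\cos^2\varphi-1}}=\frac1{|a|},
\end{equation}
which proves \eqref{avg}.

The second average concerns a fixed number $j$ of crossings. The upper left entry of $(D(\varphi)\Sigma)^j$ has modulus $|F(e^{2i\varphi})|$, where
\begin{equation}
F(w)=\left[(\mathrm{diag}(1,w)\,\Sigma)^j\right]_{11}
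\end{equation}
is a polynomial with $F(0)=a^j$. The matrix $\Sigma$ preserves the form $|y_1|^2-|y_2|^2$, and $\mathrm{diag}(1,w)$ does not decrease it when $|w|\le1$. Acting on $(1,0)$ shows that $|F|\ge1$ on the closed unit disc. So $\ln|F|$ is harmonic there, and its mean on the unit circle is $j\ln|a|$.

Inserting these averages into \eqref{weyl} and using \eqref{trace}, we find for every symmetric wormhole with irrational $\alpha_0$
\begin{equation}\label{main2}
\boxed{\ \lim_{E\to\infty}\frac hE=\frac\pi2\,\mathcal I,\qquad \lim_{E\to\infty}\frac{S_{\min}(j)}{E}=j\,\frac\pi2\,\mathcal I\quad(j=1,2,\dots).\ }
\end{equation}
For the monopole wormhole, $h\sim\pi^2\alpha_0E/2r_0$.

\subsection{The Ellis--Bronnikov wormhole}\label{sec:eb}

Now take $\alpha_0=1$ in \eqref{mwh}, so that $T=\pi$. Use units with $E=1$, put $\rho=r_0/E\in(0,1)$, and measure $\tau$ from a turning point. Then
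\begin{equation}
r^2=\cos^2\tau+\rho^2\sin^2\tau,\qquad m_r^2=1-2\rho^2/r^2 .
\end{equation}
For $n\ge2$, let $z^2=n^2-1$ and $\epsilon=2\rho^2/z^2$. Define $Y=\Phi/r$ for the polar mode and $Y=\Pi/r$ for the radial mode. In the radial case, \eqref{first} gives $r\Phi=-r^2\dot Y/(n^2-m_r^2)$ and $\frac{d}{d\tau}(r\Phi)=r^2Y$. Both mode equations thus take the form
\begin{equation}\label{SL}
\frac{d}{d\tau}(P\dot Y)+z^2r^2Y=0,\qquad P_\theta=r^2,\qquad P_r=\frac{r^4}{r^2+\epsilon}.
\end{equation}
The maps $\Phi\mapsto Y$ are invertible on solutions and commute with $\tau\to\tau+\pi$. They therefore preserve $\mathrm{tr}\,M_n$.

Let $\mathcal H_l$ be the space of real, locally $H^1$ functions with $Y(\tau+\pi)=(-1)^lY(\tau)$. It consists of the frequencies congruent to $l$ modulo $2$. The oscillation theorem for periodic Sturm--Liouville equations \cite{Eastham} states that $|\mathrm{tr}\,M_n|<2$ if $z^2$ lies strictly above the $n$th eigenvalue of $-r^{-2}\partial_\tau P\partial_\tau$ on $\mathcal H_{n-1}$ and strictly below its $n$th eigenvalue on $\mathcal H_n$. Introduce the quadratic forms
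\begin{equation}
\mathcal Q(Y)=\int_0^\pi\left(P\dot Y^2-z^2r^2Y^2\right)d\tau,\qquad \mathcal N(\Psi)=\int_0^\pi\left(\dot\Psi^2-n^2\Psi^2\right)d\tau .
\end{equation}
By the min--max principle, it suffices to show that $\mathcal Q$ is negative definite on an $n$-dimensional subspace of $\mathcal H_{n-1}$, and positive definite on a subspace of $\mathcal H_n$ of codimension $n-1$.

For the first condition, take the $n$-dimensional space of functions in $\mathcal H_{n-1}$ with frequencies at most $n-1$. Since $P\le r^2$, integration by parts gives
\begin{equation}
\mathcal Q(Y)\le\mathcal N(Y\cos\tau)+\rho^2\,\mathcal N(Y\sin\tau)\le0,
\end{equation}
because $Y\cos\tau$ and $Y\sin\tau$ have frequencies at most $n$. Equality requires that $Ye^{i\tau}$ contain only $e^{\pm in\tau}$. Then $Y$ is a multiple of $e^{i(n-1)\tau}$, which for real $Y$ and $n\ge2$ forces $Y=0$.

For the second condition, let $g^2=\beta_1\cos^2\tau+\beta_2\sin^2\tau$ with $\beta_1,\beta_2>0$. Then $\ddot g+g=\beta_1\beta_2/g^3$, and with $\Psi=gY$ we have
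\begin{equation}\label{erm}
\int_0^\pi g^2\left(\dot Y^2-z^2Y^2\right)d\tau=\mathcal N(\Psi)+\int_0^\pi\frac{\beta_1\beta_2}{g^4}\,\Psi^2\,d\tau .
\end{equation}
We restrict to those $\Psi\in\mathcal H_n$ whose frequencies are at least $n$. This subspace has codimension $n-1$, and $\mathcal N\ge0$ on it. For the polar mode, choose $g=r$. Eq.~\eqref{erm} gives $\mathcal Q\ge\rho^2\|\Psi\|^2$, where the norm is that of $L^2(0,\pi)$. Every polar mode with $n\ge2$ is therefore stable at every energy.

For the radial mode, assume $\rho\le10^{-4}$ and choose $g^2=r^2-\epsilon\le P_r$. Since $z^2\ge3$, we have $\beta_1\beta_2=(1-\epsilon)(\rho^2-\epsilon)\ge\rho^2/4$. Using $z^2r^2=z^2g^2+2\rho^2$ and \eqref{erm}, we obtain
\begin{equation}\label{Qr}
\mathcal Q\ge\mathcal N(\Psi)+\rho^2\int_0^\pi\left[\left(\frac1{2g^2}-2\right)^2-4\right]\Psi^2\,d\tau .
\end{equation}
Let $\delta=1/200$, and let $J$ be the interval $|\tau-\pi/2|\le\delta$. On $J$ we have $g^2\le2\delta^2$, so the square in \eqref{Qr} is at least $\Gamma=1/(25\delta^4)=6.4\times10^7$. Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ has frequency $n$ and $\Psi_1$ has frequencies at least $n+2$. Then $\mathcal N(\Psi)\ge12\|\Psi_1\|^2$ and $\Psi^2\ge\frac12\Psi_0^2-\Psi_1^2$. Furthermore,
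\begin{equation}
\frac{\int_J\Psi_0^2\,d\tau}{\|\Psi_0\|^2}\ge\frac{2\delta-|\sin2n\delta|/n}{\pi}\ge\frac{2\delta-\frac12\sin4\delta}{\pi}\ge\frac32\,\delta^3 .
\end{equation}
Since $\frac34\Gamma\delta^3=6$, it follows that
\begin{equation}
\mathcal Q\ge2\rho^2\|\Psi_0\|^2+\left[12-(\Gamma+4)\rho^2\right]\|\Psi_1\|^2 ,
\end{equation}
which is positive definite. Every radial mode with $n\ge2$ is therefore stable for $E\ge10^4r_0$. We have not tried to optimize this threshold.

Stability of each mode does not by itself bound the sum over modes. Write $\mathrm{Re}\,A_n=\cos\vartheta_n$. By the Cayley--Hamilton theorem, the off-diagonal entry of $M_n^j$ is $B_n\sin(j\vartheta_n)/\sin\vartheta_n$. The time averages of the potentials \eqref{Vmwh} are
\begin{equation}
\langle V_\theta\rangle=\frac{1+\rho^2}{2\rho},\qquad \langle V_r\rangle=\frac{1-3\rho^2}{2\rho},
\end{equation}
and they are nonzero in the ranges considered. At fixed $\rho$, the derivation of \eqref{uv} applies to all large $n$, with $\int\omega\,d\tau=\pi n-\pi\langle V\rangle/2n+O(n^{-3})$. Therefore $B_n=O(n^{-2})$ and
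\begin{equation}
\sin^2\vartheta_n=(\mathrm{Im}\,A_n)^2-|B_n|^2=\frac{\pi^2\langle V\rangle^2}{4n^2}+O(n^{-3}).
\end{equation}
The squeezing of mode $n$ is then $O(1/n)$ uniformly in $j$, and its entropy is $O(n^{-2}\ln n)$. Each of the finitely many remaining modes is bounded by stability. We conclude that
\begin{equation}\label{main3}
\boxed{\ \sup_jS(j)<\infty\quad\text{and}\quad h=0\qquad\text{for }\alpha_0=1,\ \ E\ge10^4r_0 .\ }
\end{equation}
The polar part of $S(j)$ is bounded for every $E>r_0$.

\subsection{Rational deficit factor}

Return to the monopole wormhole, with $\alpha_0=Q/Q'$ in lowest terms. Since $T=\pi/\alpha_0$ exactly, the phases $nT$ run cyclically through the values $\pi l/Q$ modulo $\pi$. The argument of Sec.~\ref{sec:irr} applies with blocks of length $Q$, and the limit becomes
\begin{equation}\label{main4}
\lim_{E\to\infty}\frac{r_0\,h}{\alpha_0E}=\mathcal C_Q\equiv\frac4Q\sum_{l=0}^{Q-1}\int_0^\infty\Lambda\left(e^{-i\pi l/Q}a_*(k)\right)dk .
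\end{equation}
Eq.~\eqref{main3} shows that $\mathcal C_1=0$.

For $Q\ge2$, at least one of the phases gives $|\mathrm{Re}(e^{-i\pi l/Q}a_*)|\ge|a_*|/\sqrt2$. Up to a sign, $2ik\,a_*(k)$ is the Wronskian of the two Jost solutions, which is continuous at $k=0$ \cite{DT}. At $k=0$ these solutions are $\sqrt{1+u^2}\,(\pi/2\mp\arctan u)$, and they are independent. Hence $|a_*(k)|\to\infty$ as $k\to0$, and $\mathcal C_Q>0$.

Finally, the sum over $l$ is a Riemann sum for \eqref{avg}, and each term is bounded by the integrable function $\arccosh|a_*|$. Hence $\mathcal C_Q\to\pi^2/2$ as $Q\to\infty$. The limit of $r_0h/\alpha_0E$ thus exists for every $\alpha_0\in(0,1]$. It equals $\pi^2/2$ at irrational values, and it vanishes if and only if $1/\alpha_0$ is an integer.

\subsection{The global monopole}\label{sec:gm}

For $r_0=0$ we have $r=E|\cos\alpha_0\tau|$, with $\tau$ again measured from a turning point. The potentials \eqref{Vmwh} reduce to $V_\theta=1-\alpha_0^2$ and $V_r=2\alpha_0^2/\cos^2\alpha_0\tau$, and they do not depend on $E$. The polar mode is an oscillator of constant frequency $\omega_\theta=\sqrt{n^2-1+\alpha_0^2}$. The radial equation has the exact solutions
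\begin{equation}
\Phi_\pm=\left(\pm in+\alpha_0\tan\alpha_0\tau\right)e^{\pm in\tau}.
\end{equation}
These have poles where the string collapses to a point, so a rule for passing the collapse is needed. Because the solutions are meromorphic, analytic continuation is unambiguous, and we adopt it. Ref.~\cite{LLJ} does not specify such a rule, and its radial monopole entropies need not agree with ours.

At every turning point $\dot\Phi_\pm=\pm i\omega_r\Phi_\pm$, with $\omega_r=n-\alpha_0^2/n$. For either polarization, a cycle is therefore a pure rotation in the frame with frequency $\omega_\theta$ or $\omega_r$. Changing to the frame with frequency $n$ shows that the squeezing after any number of cycles is at most $|\ln(\omega/n)|$. We now use \eqref{sbound}, the convexity inequality $-\ln(1-\beta/n^2)\le-\beta\ln(1-1/n^2)$ for $0\le\beta\le1$, and $\prod_{n\ge2}(1-1/n^2)=1/2$. The result is
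\begin{equation}\label{main5}
S(j)\le(1+\alpha_0^2)\ln2\le2\ln2\qquad\text{for all }j\text{ and }E .
\end{equation}

\section{Conclusion and discussion}\label{sec:con}

We have shown that the entanglement of a high-energy circular string measures the ANEC violation of a wormhole. The min-entropy of one crossing is asymptotic to $\frac\pi2E\,\mathcal I$, and it depends on the metric only through this integral. The two-ended topology enters by forcing $\mathcal I>0$ in \eqref{anec}. For the backgrounds of Ref.~\cite{LLJ}, our results as $E\to\infty$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Background & $S_{\min}(1)$ & growth per crossing $h$\\ \hline
Global monopole & $\le2\ln2$ & $0$\\
Ellis--Bronnikov, $\alpha_0=1$ & $\sim\pi^2E/2r_0$ & $0$\\
Wormhole, $1/\alpha_0=2,3,\dots$ & $\sim\pi^2\alpha_0E/2r_0$ & $o(E)$\\
Wormhole, $\alpha_0=Q/Q'$ with $Q\ge2$ & $\sim\pi^2\alpha_0E/2r_0$ & $\sim\mathcal C_Q\,\alpha_0E/r_0$\\
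Wormhole, $\alpha_0$ irrational & $\sim\pi^2\alpha_0E/2r_0$ & $\sim\pi^2\alpha_0E/2r_0$
\end{tabular}
\end{center}
A single crossing detects the throat. Repeated crossings also detect the deficit angle, through the phase $n\pi/\alpha_0$ accumulated between passages.

These results bear on the correlators of Ref.~\cite{LLJ2} as well. The unequal-time commutators of a mode are solutions of \eqref{mode}. In the Ellis--Bronnikov wormhole they therefore stay bounded for all time, for each polar mode $n\ge2$ at every energy and for each radial mode $n\ge2$ when $E\ge10^4r_0$. Growth during the first passage is not sustained there. For any irrational $\alpha_0$, however close to one, some of these commutators grow exponentially once the energy is high enough.

\subsection*{Some comments on the range of validity}

As in Ref.~\cite{LLJ}, the background is fixed and the fluctuations are treated at quadratic order. The limit $\alpha'\to0$ is thus taken before $E$ or $j$ becomes large. At finite tension the resonant modes eventually become nonlinear, and $h$ describes the stage before this happens.

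The high-energy laws are limits, and we give no rate of convergence. At finite $E$ the rate $h$ of the monopole wormhole is continuous in $\alpha_0$, so the convergence in \eqref{main2} and \eqref{main4} cannot be uniform in $\alpha_0$.

We have kept the mode range $n\ge2$ of Ref.~\cite{LLJ}. A wormhole has no spatial translation symmetry, so the radial $n=1$ mode is physical. By \eqref{dom} it contributes at most $O(\ln E)$ per crossing and does not affect the laws linear in $E$. It is not covered by the boundedness statement \eqref{main3}.

It remains open to locate the radial resonances of the Ellis--Bronnikov wormhole at moderate energy, and to decide whether \eqref{main1} extends to wormholes without spherical symmetry.

\end{document}
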